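\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Global Solution of the KdV Hierarchy on Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\Delta$-KdV hierarchy has been known as a formal system of Lax equations on regular time scales. We define it without regularity and solve its Cauchy problem on every time scale $\T$ that is unbounded in both directions and has bounded graininess. We construct a homeomorphism between explicit open subsets of $L^2(\R)$ and $L^2(\T)$ which carries the classical KdV hierarchy to the $\Delta$-KdV hierarchy. In this set, smooth data have unique global solutions, and all the flows commute and extend continuously to $L^2$ data. Each classical KdV integral, from the $L^2$ norm on, equals the $\Delta$-integral of a density that is polynomial in the graininess. Outside this set solutions can blow up.
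\end{abstract}

\section*{1. Introduction}

Time scales allow soliton equations with a continuous and with a discrete space variable to be treated together. G\"urses, Guseinov and Silindir \cite{GGS} carried the Gel'fand--Dikii formalism to regular time scales, that is, those with an invertible forward jump. They obtained a $\Delta$-KdV hierarchy and conserved quantities given by a trace. B\l aszak, Silindir and Szablikowski added the $R$-matrix theory \cite{BSS}, and then bi-Hamiltonian structures and a trace for all regular time scales \cite{SBS}. Zero curvature representations and special solutions of other equations on time scales appear in \cite{Hov,CNW}.

The theory in \cite{GGS,BSS,SBS} is formal. It does not decide which initial data lead to a solution, or whether the solution is unique. It also excludes time scales as simple as $(-\infty,0]\cup{\mathbb N}$, where the jump is not invertible and $x^2$ has no second $\Delta$-derivative.

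Here we address both points for the $\Delta$-KdV hierarchy. Let $\T$ be any closed subset of $\R$ whose gaps have bounded length. It may contain intervals, isolated points and Cantor sets. We construct a nonlinear change of variables $V\mapsto p$, from potentials on $\R$ to fields on $\T$, which satisfies
\[
\int_\R V^2\,ds=4\int_\T\Big(p^2-\frac13\mu^2p^3\Big)\Delta x
\]
and conjugates the two hierarchies. We determine its range and deduce global well-posedness there (Theorem \ref{main}). To our knowledge this is new even on a uniform lattice.

The closest earlier result is that of Adler, Horozov and van Moerbeke \cite{AHM}. By successive Darboux transformations with arbitrary parameters, they showed that each KdV tau function yields a solution of a difference hierarchy, in particular of Frenkel's $q$-KdV hierarchy \cite{Fr}. We use this idea. What we add is the passage to general closed sets, the converse statement that every admissible field arises from exactly one potential, and uniqueness of solutions. The one-step formulas are the classical ones of the Gardner transformation \cite{MGK} and the dressing chain \cite{VS}. Global inversion of the Gardner map, and the generating function used in Section 6, appear in \cite{KKL}. Proposition \ref{liou} adapts the Phragm\'en--Lindel\"of proof of the Borg--Marchenko theorem \cite{Ben}.

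Section 2 fixes the calculus. In Section 3 we define the hierarchy, compare it with that of \cite{GGS}, and state the main theorem. Section 4 collects facts on the real line. The change of variables is constructed in Section 5. Section 6 treats conservation laws and smoothness, and Section 7 the Cauchy problem. Section 8 is a short conclusion.

\section*{2. Time Scale Calculus}

We refer to \cite{BP} for the general theory. Throughout, $\T\subset\R$ is closed, unbounded above and below, and contains $0$. We put
\[
\sigma(x)=\inf\{y\in\T:y>x\},\qquad \mu(x)=\sigma(x)-x,\qquad \varphi^\sigma=\varphi\circ\sigma ,
\]
and assume $0<h:=\sup\mu<\infty$. (The case $h=0$ is $\T=\R$.) If $\mu(x)>0$ we call $[x,\sigma(x))$ a \emph{gap}.

A function on $\T$ is extended to $\R$ by making it constant on each gap. Its $\Delta$-integral is the Lebesgue integral of this extension, so $L^2(\T)$ is a closed subspace of $L^2(\R)$. We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_\pm$ for the norms on the two half-lines. Fields and potentials are real. If $p\in L^2(\T)$, then $\mu^{1/2}|p|\le\|p\|$.

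We call $\varphi$ \emph{absolutely continuous} if its linear interpolation across the gaps is locally absolutely continuous. The derivative of the interpolation is $\varphi^\Delta$. Then
\[
\varphi^\sigma=\varphi+\mu\varphi^\Delta,\qquad (\varphi\chi)^\Delta=\varphi^\Delta\chi+\varphi^\sigma\chi^\Delta ,
\]
and the ordinary chain rule holds almost everywhere on $\{\mu=0\}$. The space $H^1(\T)$ consists of those $\varphi$ with $\varphi,\varphi^\Delta\in L^2(\T)$. Its norm is equivalent to the $H^1(\R)$ norm of the interpolation.

A system $Y^\Delta=UY$ with locally integrable $U$ is uniquely solvable to the right, with growth at most $\exp\int|U|\Delta x$. It is uniquely solvable to the left if $I+\mu U$ is invertible.

We shall approximate $\T$ by discrete time scales. Let $\T_n$ consist of the points of $\T$ nearest to the points of $2^{-n}\Z$ from the left and from the right, where $2^{-n}\le h$. These sets increase and their union is dense in $\T$. Every step of $\T_n$ either is a gap of $\T$ or has length at most $2^{-n}$.

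A second variable $s\in\R$ will occur, and a prime means $\partial=\partial/\partial s$. The substitution $x\to-x$, $s\to-s$, with $k\to-k$ for the spectral parameter, exchanges the two ends of each gap and preserves our constructions. We call it \emph{reflection}.

\section*{3. KdV Hierarchy on Non-Regular Time Scales}

Let $\delta$ be the operator of $\Delta$-differentiation. The $\Delta$-KdV hierarchy of \cite[Example 5]{GGS} is generated by $L=\delta^2+v\delta+u$. Its flows preserve $v-\mu u$, and we take the reduction $v=\mu u$. If $L^{1/2}=\delta+\alpha_0+\cdots$, then $\alpha_0+\alpha_0^\sigma=\mu u$. Hence $\alpha_0=\mu p$ with $p=(u-\alpha_0^\Delta)/2$, and
\[
L=D^2+2p-\mu^2p^2,\qquad D=\delta+\mu p .
\]
For $\Psi=(\psi,D\psi)^T$ the equation $L\psi=z\psi$ reads
\begin{equation}\label{sys}
\Psi^\Delta=U\Psi,\qquad
U=\begin{pmatrix}-\mu p&1\\ z-2p+\mu^2p^2&-\mu p\end{pmatrix}.
\end{equation}
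This system is meaningful for every $p\in L^2(\T)$, and $\det(I+\mu U)=1-\mu^2z$.

We write $z=k^2$ and $g=1-\mu^2p$. The slope $m=\Psi_2/\Psi_1$ obeys
\begin{equation}\label{slope}
\binom1m^{\!\Delta}+(m-\mu p)\binom1{m^\sigma}=U\binom1m .
\end{equation}
In terms of $r=m+k$ this is the Riccati equation
\begin{equation}\label{ric}
{\cal R}_k(r):=r^\Delta+2p+ab-k(a+b)=0,\qquad a=r-\mu p,\quad b=r^\sigma+\mu p .
\end{equation}

The following notion replaces $\Delta$-smoothness.

\begin{defn}\label{smooth}
A field $p=p_0$ is \emph{smooth} if there are $p_j\in L^2(\T)$ and $V_j\in H^1(\T)$, $j\ge0$, such that
\begin{equation}\label{jets}
\frac{V_j+V_j^\sigma}2=2p_j-\mu^2\sum_{i=0}^j\binom ji p_ip_{j-i},\qquad V_j^\Delta=2p_{j+1}.
\end{equation}
\end{defn}

These functions are determined by $p$. Indeed, $\varphi+\varphi^\sigma=0$ implies $(\varphi^2)^\Delta=0$, so $\varphi=0$ if $\varphi\in H^1(\T)$. By (\ref{jets}) all $p_j$ are bounded. On $\R$ the definition would say that $p\in H^\infty=\bigcap_nH^n$.

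Let ${\cal P}=\R[\mu][q,q',q'',\dots]$ and put
\begin{equation}\label{gard}
V=2q-\mu^2q^2-\mu q',\qquad V^\sigma=V+2\mu q' .
\end{equation}
For a differential polynomial $P$ in $V$ let $P^\sigma=P[V^\sigma]$ and $P^\Delta=(P^\sigma-P)/\mu\in{\cal P}$. If $p$ is smooth, the substitution $q^{(j)}=p_j(x)$, $\mu=\mu(x)$ turns $V^{(j)}$ into $V_j$. It turns $P^\sigma$ and $P^\Delta$ into the shift and the $\Delta$-derivative of $P(V_0,V_1,\dots)$. Thus identities in $\cal P$ give identities on $\T$.

\begin{prop}\label{darb}
Let $\mu>0$ be constant, $\kappa=1/\mu$, $k^2\ne\kappa^2$ and $f=\kappa-\mu q$. Suppose that
\begin{equation}\label{rics}
m'+m^2+V=k^2,\qquad\text{that is,}\qquad r'=2kr-r^2-V ,
\end{equation}
and that $f+m$ is invertible. Define $m^\sigma$ and $\theta$ by
\begin{equation}\label{step}
(f+m)(f-m^\sigma)=\kappa^2-k^2,\qquad e^\theta=\frac{f+m}{\kappa-k}.
\end{equation}
Then $m^\sigma$ solves (\ref{rics}) for $V^\sigma$, and (\ref{ric}) holds with $q$ in place of $p$. Moreover
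\begin{gather}
a=(\kappa-k)(e^\theta-1),\qquad b=(\kappa+k)(1-e^{-\theta}),\qquad \theta'=r^\sigma-r,\label{ab}\\
(r^2)^\Delta=F',\qquad F=\kappa\big[(\kappa-k)(e^\theta-1-\theta)+(\kappa+k)(e^{-\theta}-1+\theta)\big].\label{F}
\end{gather}
\end{prop}

\begin{proof}
We have $V=\kappa^2+f'-f^2$ and $V^\sigma=\kappa^2-f'-f^2$. Therefore
\[
(f+m)'=f^2-m^2+k^2-\kappa^2=(f+m)(m^\sigma-m),
\]
which gives $\theta'$. Differentiating (\ref{step}) gives
\[
(m^\sigma)'=f'+(f-m^\sigma)(m^\sigma-m)=k^2-V^\sigma-(m^\sigma)^2 .
\]
Since $f+m=\kappa-k+a$ and $f-m^\sigma=\kappa+k-b$, we get (\ref{ric}) and (\ref{ab}). Finally $\mu\,dF/d\theta=a+b=r+r^\sigma$.
\end{proof}

Equation (\ref{rics}) has a unique formal Laurent solution with leading term $-k$, namely $m=-k+\sum_{j\ge1}r_jk^{-j}$. The $r_j$ are differential polynomials in $V$, and $r_1=V/2$. Proposition \ref{darb} shows that this series satisfies (\ref{ric}), identically in $\mu$.

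Put $G=2k/(m(-k)-m(k))=\sum_{j\ge0}R_jz^{-j}$, so that $G'/G=m(k)+m(-k)$. The $R_j$ are the Gel'fand--Dikii polynomials \cite{GD}:
\[
R_0=1,\qquad R_1=V/2,\qquad R_2=(V''+3V^2)/8,\ \dots
\]
Define
\[
{\cal W}=\begin{pmatrix}-G'/2&G\\(z-V)G-G''/2&G'/2\end{pmatrix},\qquad
W_l=(z^l{\cal W})_+-\begin{pmatrix}0&0\\R_{l+1}&0\end{pmatrix},
\]
where $+$ denotes the part polynomial in $z$. By (\ref{rics}), ${\cal W}$ has the eigenvectors $(1,m(\pm k))^T$ with eigenvalues $\mp k$. In particular ${\cal W}^2=zI$.

\begin{prop}\label{zc}
For smooth $p$ and $l\ge0$,
\begin{equation}\label{zceq}
W_l^\Delta+W_l^\sigma U-UW_l=R_{l+1}^\Delta\,\frac{\partial U}{\partial p},\qquad
\frac{\partial U}{\partial p}=-\begin{pmatrix}\mu&0\\2g&\mu\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
We compute in $\cal P$. Differentiate the eigenvector relations and use (\ref{slope}). This shows that ${\cal W}^\Delta+{\cal W}^\sigma U-U{\cal W}$ annihilates both eigenvectors, so it vanishes. Its $(1,2)$ entry gives, for $R=R_{l+1}$,
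\begin{equation}\label{gR}
2gR^\Delta=R'+(R')^\sigma .
\end{equation}
The matrix $N=z^l{\cal W}-W_l$ has
\[
N_{21}=R+O(z^{-1}),\quad N_{12}=R/z+O(z^{-2}),\quad N_{22}=-N_{11}=R'/(2z)+O(z^{-2}).
\]
The left side of (\ref{zceq}) is a polynomial in $z$ and equals $-(N^\Delta+N^\sigma U-UN)$. Taking the polynomial part and using (\ref{gR}) gives the result.
\end{proof}

\begin{defn}\label{sol}
The $\Delta$-KdV hierarchy on $\T$ consists of the equations
\begin{equation}\label{hier}
p_t=\big(R_{l+1}(V_0,V_1,\dots)\big)^\Delta,\qquad l=0,1,2,\dots,
\end{equation}
or equivalently $U_t=W_l^\Delta+W_l^\sigma U-UW_l$. A \emph{smooth solution} is a $C^1$ curve in $L^2(\T)$ of smooth fields that satisfies (\ref{hier}) and for which every $p_j(t)$ is continuous in $L^2(\T)$.
\end{defn}

This is the hierarchy of \cite{GGS} whenever pseudo $\Delta$-differential operators are available.

\begin{prop}
Let $\T$ be regular. Suppose that $\mu$ and all $p_j,V_j$ lie in an algebra of functions closed under $\Delta$, the shift and its inverse. Then $L$ has a square root $L^{1/2}=\delta+\mu p+\cdots$ for which (\ref{hier}) is equivalent to $L_t=[(L^{l+1/2})_{\ge0},L]$.
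\end{prop}

\begin{proof}
Let ${\bf e}=(1,D)^T$. For a matrix series $M=\sum M_jz^j$ put $M\cdot{\bf e}=\sum M_j{\bf e}L^j$. Then $\delta{\bf e}=U\cdot{\bf e}$, and so
\[
\delta(M\cdot{\bf e})=(M^\Delta+M^\sigma U)\cdot{\bf e}.
\]
Take $M={\cal W}$ and write ${\cal W}\cdot{\bf e}=(S,S_2)^T$. The two rows give $S_2=DS$ and $LS=SL$. Thus ${\cal W}\cdot{\bf e}={\bf e}S$, and ${\cal W}^2=zI$ gives $S^2=L$.

Since $S=\sum(R_jD-R_j'/2)L^{-j}$, the operator $A=(SL^l)_{\ge0}$ is the first component of $W_l\cdot{\bf e}$. Take $M=W_l$, use (\ref{zceq}) and eliminate the second component. With $y=R_{l+1}^\Delta$ we find
\[
[A,L]=D\circ\mu y+\mu yD+2gy .
\]
The same expression with $y=p_t$ is $L_t$. This expression determines $y\in L^2(\T)$. Indeed, if it vanishes, then $\varphi=\mu y$ satisfies $\varphi+\varphi^\sigma=0$ and $\varphi^\Delta=-2y$, so $y=0$.
\end{proof}

\begin{ex}
The first two equations are
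\[
p_t=p_1,\qquad\qquad p_t=\tfrac14p_3+3\big(p-\tfrac12\mu^2p^2\big)p_1 .
\]
The second is the $\Delta$-KdV equation. On a discrete time scale the first is the infinite dressing chain
\[
(f+f^\sigma)_t=(f^\sigma)^2-f^2+\mu^{-2}-(\mu^\sigma)^{-2},\qquad f=g/\mu .
\]
\end{ex}

\begin{defn}
For $0<|k|<1/h$ put $d=\sqrt{1-\mu^2k^2}$ and
\[
Q_k(\varphi)=\int_\T\Big[d\,(\varphi^\Delta)^2+\Big(\frac{k^2}{1+d}-p\Big)\big(\varphi^2+(\varphi^\sigma)^2\big)\Big]\Delta x .
\]
A field $p\in L^2(\T)$ is \emph{admissible} if some $Q_k$ is coercive on $H^1(\T)$. We denote the set of admissible fields by $X_\T$, and put
\[
X=\{V\in L^2(\R):\ \sup\operatorname{spec}(\partial^2+V)<h^{-2}\}.
\]
\end{defn}

Both sets are open and contain $0$. Admissibility is not a smallness condition: every $p\in L^2(\T)$ with $\operatorname{ess\,sup}p<1/(2h^2)$ is admissible. Let $S_l(t)$ be the flow of the classical equation $V_t=2R_{l+1}'$ on $\R$.

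\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] There is a homeomorphism $\Phi:X\to X_\T$ such that $p=\Phi(V)$ satisfies
\[
\int_\R V^2ds=4\int_\T\big(p^2-\tfrac13\mu^2p^3\big)\Delta x .
\]
\item[(ii)] The field $\Phi(V)$ is smooth if and only if $V\in H^\infty(\R)$. In that case the KdV integrals of $V$ are given by the $\Delta$-integrals (\ref{trace}).
\item[(iii)] For each $l\ge0$ and each smooth admissible $p^0$,
\[
p(t)=\Phi S_l(t)\Phi^{-1}(p^0),\qquad t\in\R,
\]
is a smooth solution of (\ref{hier}). Every smooth solution with $p(0)=p^0$ agrees with it on its interval of definition. These flows commute and conserve the integrals (\ref{trace}).
\item[(iv)] Smooth fields are dense in $X_\T$, and each flow extends uniquely to a jointly continuous flow $\R\times X_\T\to X_\T$.
\end{enumerate}
\end{thm}

\section*{4. Weyl Functions and B\"acklund Transformations}

We use three known results.

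\begin{itemize}
\item[(A)] A potential $V\in L^2(\R)$ is determined by its two half-line Weyl functions at $s=0$ (Borg--Marchenko; see \cite{Ben}).
\item[(B)] For $V\in H^\infty(\R)$, each equation $V_t=2R_{l+1}'$ has a unique solution in $C(\R;H^\infty)$ \cite{Saut,KP}. These flows commute, and they preserve the KdV integrals and the spectrum of $\partial^2+V$ \cite{Lax,GD}.
\item[(C)] Each $S_l$ extends to a jointly continuous flow on $H^{-1}(\R)$. See \cite{KV} for $l=1$, \cite{BKV} for $l=2$ and \cite[Theorem 1.1]{KKL} for all $l$. We use this only in part (iv).
\end{itemize}

For $c>0$ let $K(M,c)$ be the set of $V$ with $\|V\|\le M$ and $\partial^2+V\le c^2$. It is closed and convex, hence weakly compact. For real $k$ with $|k|>c$, let $\psi$ be the solution of $\psi''+V\psi=k^2\psi$ that is square integrable near $+\infty$ if $k>0$, and near $-\infty$ if $k<0$. Put $m(s,k)=\psi'/\psi$ and $r=m+k$.

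\begin{prop}\label{weyl}
Let $V\in K(M,c)$ and $c_1>c$. The following hold with $C=C(M,c,c_1)$, as do the reflected statements.
\begin{enumerate}
\item[(a)] For $k\ge c_1$, $r$ is the only solution of (\ref{rics}) in $H^1(\R)$, and
\[
k^{1/2}|r(s,k)|+k\|r\|_{L^2(s,\infty)}\le C\|V\|_{L^2(s,\infty)} .
\]
\item[(b)] For $k>c$, $m(s,k)$ is strictly decreasing in $k$ and $m(s,-k)$ is strictly increasing. Also $m(s,-c_1)-m(s,c_1)\ge1/C$.
\item[(c)] A sequence in $K(M,c)$ converges weakly if and only if $m(0,k)$ converges for all $|k|>c$. The limit of $m$ is then the Weyl function of the limit. If the sequence converges strongly, then $r(\cdot,k)$ converges in $L^2$.
\item[(d)] There is $k_0=k_0(M)$ such that $r$ is analytic in $|\re k|>k_0$ and satisfies $|r|\le M|\re k|^{-1/2}$ there.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\int|V|\chi^2\le\frac12\|\chi'\|^2+C\|\chi\|^2$. Together with the spectral bound this gives, for $k\ge c_1$,
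\begin{equation}\label{coer}
\int\big(\chi'^2+(k^2-V)\chi^2\big)\ge C^{-1}\big(\|\chi'\|^2+k^2\|\chi\|^2\big).
\end{equation}
Hence $\psi$ has no zeros. On $y\ge s$ write $\psi(y)/\psi(s)=e^{-k(y-s)}+\chi(y)$. Then $\chi(s)=0$ and $(k^2-\partial^2-V)\chi=Ve^{-k(y-s)}$, so (\ref{coer}) gives $\|\chi\|_\infty\le C$. Integrating $(e^{-ky}(\psi'+k\psi))'=-e^{-ky}V\psi$ we obtain
\begin{equation}\label{conv}
|r(s,k)|\le C\int_s^\infty|V(y)|e^{-k(y-s)}dy .
\end{equation}
This proves the bounds in (a). If $r$ is any $H^1$ solution, then $\exp\int(r-k)$ is square integrable near $+\infty$. This proves uniqueness.

The number $-m(s,k)$ is the minimum of the form (\ref{coer}) on $(s,\infty)$ under the condition $\chi(s)=1$. The number $m(s,-k)$ is the corresponding minimum on $(-\infty,s)$. This gives (b).

Along a weakly convergent sequence the functions $r$ are bounded in $H^1$. Every locally uniform limit solves the limiting equation, so $r$ converges by (a). The converse follows from weak compactness and (A). The $L^2$ convergence follows from (\ref{conv}).

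Finally, (d) follows from the contraction principle in $L^\infty$ applied to $r(s)=\int_s^\infty e^{-2k(y-s)}(V+r^2)dy$.
\end{proof}

From now on $ch<1$. For $0<\mu\le h$ put
\[
q=\Gamma_\mu V=\kappa\,r(\cdot,\kappa),\qquad B_\mu V=V+2\mu q',\qquad \kappa=1/\mu ,
\]
and let $\Gamma_0V=V/2$. Then (\ref{gard}) holds with $V^\sigma=B_\mu V$.

\begin{prop}\label{back}
The map $B_\mu$ is a norm-preserving bijection of $K(M,c)$, and its inverse is its reflection. The Weyl functions $m$ of $V$ and $m^\sigma$ of $B_\mu V$ satisfy the first equation in (\ref{step}) for all real $|k|>c$. Uniformly in $0<\mu\le h$,
\begin{equation}\label{qb}
\|q\|_+\le C\|V\|_+,\qquad \|\mu q\|_\infty\le C,\qquad \|q\|_{H^n}+\mu\|q\|_{H^{n+1}}\le C_n\|V\|_{H^n}.
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{weyl}(b), $f+m=m(k)-m(\kappa)$ has no zeros when $k\ne\kappa$. For $|k|>c$, $k\neq\pm\kappa$, Proposition \ref{darb} therefore gives a global solution $m^\sigma\in-k+H^1$ of (\ref{rics}) for $B_\mu V$. Thus $\partial^2+B_\mu V\le c^2$, and $m^\sigma$ is its Weyl function. The values $k=\pm\kappa$ follow by continuity. The norm is preserved because
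\begin{equation}\label{e0}
(V^2)^\Delta=4\big(q^2-\tfrac13\mu^2q^3\big)' .
\end{equation}
Reflection exchanges $V$ and $V^\sigma$ in (\ref{gard}). So the assertion on the inverse follows from the uniqueness in Proposition \ref{weyl}(a).

The same proposition bounds $\|q\|_+$, $\|q\|$ and $\|\mu q\|_\infty$. The last estimate follows by induction on $n$ from $(2-\mu\partial)q=V+\mu^2q^2$ and $\|\mu^2q^2\|_{H^n}\le C_n\mu\|q\|_{H^n}$.
\end{proof}

By a \emph{ray} in the $k$-plane we mean a ray from $0$ that is not on the imaginary axis.

\begin{prop}\label{liou}
Let $V,\tilde V\in L^2(\R)$ have Weyl functions $m,\tilde m$ at $s=0$. Let $\Pi(z)$ be an entire matrix function of finite order such that, for large $|\re k|$,
\[
\Pi(k^2)\binom1{m(k)}=\lambda(k)\binom1{\tilde m(k)},
\]
where $\lambda\to1$ along every ray. Then $V=\tilde V$.
\end{prop}

\begin{proof}
Solve for $\Pi$ from the relations at $k$ and $-k$, and use $m,\tilde m=-k+o(1)$. We find
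\[
\Pi_{11}\to1,\qquad \Pi_{22}\to1,\qquad \Pi_{12}\to0,\qquad \Pi_{21}=O(|z|^{1/2})
\]
in every direction of the $z$-plane but one. Apply the Phragm\'en--Lindel\"of theorem in finitely many narrow sectors, and then Liouville's theorem. It follows that $\Pi$ is constant and lower triangular with unit diagonal. So $\tilde m-m$ is constant, and hence zero. Now use (A).
\end{proof}

\section*{5. B\"acklund Chains on Time Scales}

\begin{defn}\label{chain}
A \emph{chain} with field $p\in L^2(\T)$ is a family of potentials $V(x)$, $x\in\T$, lying in one set $K(M,c)$, with the following properties.
\begin{enumerate}
\item[(1)] At each gap, $V(\sigma(x))=B_{\mu(x)}V(x)$ and $p(x)=(\Gamma_{\mu(x)}V(x))(0)$.
\item[(2)] Let $m(x,k)=-k+r(x,k)$ be the Weyl function of $V(x)$ at $s=0$. For each real $|k|>c$, $r(\cdot,k)$ is absolutely continuous on $\T$ and satisfies (\ref{ric}).
\end{enumerate}
\end{defn}

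By analytic continuation of its integrated form, (\ref{ric}) then holds for $|\re k|>k_0$. On $\T_n$, property (2) follows from (1) by Proposition \ref{back}.

\begin{prop}\label{stab}
Fix a ray in $\re k>0$ and a constant $A$. Let $r,\tilde r$ be absolutely continuous and bounded by $A|k|^{-1/2}$, on $\T$ or on a right half-line of $\T$. Put $w=r-\tilde r$ and $\varepsilon={\cal R}_k(r)-{\cal R}_k(\tilde r)$. For $k$ on the ray with $|k|\ge C$,
\[
\|w\|_\infty+\|w\|+\|w^\sigma\|\le C|k|\,\|\varepsilon\| .
\]
Here $C$ depends only on the ray, $A$, $h$ and a bound for $\|p\|$.
\end{prop}

\begin{proof}
We have $w^\Delta+(b-k)w+(\tilde a-k)w^\sigma=\varepsilon$. At a gap this reads
\[
(1+\mu k-\mu b)w=(1-\mu k+\mu\tilde a)w^\sigma-\mu\varepsilon .
\]
Put $\omega=\re k/(1+\mu|k|)$, so that $|1+\mu k|-|1-\mu k|\ge2\mu\omega$. Call a gap exceptional if $\mu^2|p|>\re k/(8|k|)$. There are at most $C$ such gaps, because $p\in L^2$.

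Let $|k|$ be large. At an exceptional gap, $|w|\le4|w^\sigma|+\mu|\varepsilon|$. Everywhere else $|\tilde a|+|b|\le\omega$. So with $\gamma=1/(C|k|)$ we have $|w|\le e^{-\gamma\mu}|w^\sigma|+\mu|\varepsilon|$ at the other gaps, and $|w|^\Delta\ge\gamma|w|-|\varepsilon|$ almost everywhere on $\{\mu=0\}$. Thus $(e^{-\gamma x}|w|)^\Delta\ge-e^{-\gamma x}|\varepsilon|$ off the exceptional gaps. As $w$ is bounded, integration from $+\infty$ gives
\[
|w(x)|\le C\int_x^\infty e^{-\gamma(y-x)}|\varepsilon(y)|\,\Delta y .
\]
Young's inequality completes the proof.
\end{proof}

\begin{cor}\label{asy}
If the field of a chain is smooth, then along every ray
\[
r(\cdot,k)\sim\sum_{j\ge1} r_j(V_0,V_1,\dots)\,k^{-j}
\]
in $L^2(\T)\cap L^\infty(\T)$, and likewise for $r^\sigma$. The expansion is uniform when $M$ and the norms $\|p_j\|$ stay bounded.
\end{cor}

\begin{proof}
The formal series solves (\ref{ric}). Hence its $N$th partial sum $\tilde r$ has $\|{\cal R}_k(\tilde r)\|=O(|k|^{-N})$. Apply Proposition \ref{stab} and its reflection.
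\end{proof}

\begin{prop}\label{uniq}
A chain is determined by its field. The chain and its field are also determined by any one of the potentials $V(x)$.
\end{prop}

\begin{proof}
The first statement follows from Proposition \ref{stab} with $\varepsilon=0$, its reflection, and (A).

Now let two chains agree at $x_1$, and let $x_2>x_1$. Choose $k_1>k_0$ so large that $|a|,|b|\le k_1/2$ for both chains whenever $|\re k|>k_1$. Only finitely many gaps in $[x_1,x_2]$ have length at least $1/k_1$, and property (1) carries the agreement across them. So we may assume that there are none.

Put $\theta=-\log(1-\mu b/(1+\mu k))$ for $\re k>k_1$, and $\theta=\log(1+\mu a/(1-\mu k))$ for $\re k<-k_1$. Let $\eta=\theta/\mu$, with $\eta=r$ where $\mu=0$. Then $\eta$ is analytic in $k$, and
\[
1+\mu(m-\mu p)=(1-\mu k)e^{\mu\eta},\qquad |\eta|\le2\big(|r|+|r^\sigma|+|p|/|k|\big).
\]

Let $Y(z)$ and $\tilde Y(z)$ be the transfer matrices of (\ref{sys}) from $x_1$ to $x_2$. They are entire of finite order, with determinant $\prod(1-\mu^2z)$. By (\ref{slope}), $\Pi=\tilde YY^{-1}$ satisfies
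\[
\Pi(k^2)\binom1{m(x_2,k)}=\exp\Big(\int_{x_1}^{x_2}(\tilde\eta-\eta)\Delta x\Big)\binom1{\tilde m(x_2,k)} .
\]
The only possible poles of $\Pi$ are the points $\mu^{-2}>k_1^2$. They are removable by this relation, since $m(x_2,k)\ne m(x_2,-k)$ there. So $\Pi$ is entire. It has finite order, being a quotient of functions of finite order. The exponential tends to $1$ along every ray, and Proposition \ref{liou} gives $V(x_2)=\tilde V(x_2)$.

Reflection treats $x_2<x_1$. The fields agree at gaps by property (1), and almost everywhere else by (\ref{ric}).
\end{proof}

\begin{prop}\label{comp}
Consider chains $V^n$ in a fixed $K(M,c)$, either on $\T_n$ or all on $\T$, whose fields $p^n$ are bounded in $L^2$. A subsequence converges to a chain on $\T$ in the following sense: $p^n\rightharpoonup p$, and $V^n(x_n)\rightharpoonup V(x)$ whenever $x_n\to x$. Moreover $\int_J\mu_n^2(p^n)^3\to\int_J\mu^2p^3$ on bounded intervals $J$, where $\mu_n$ is the graininess of the $n$th time scale.
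\end{prop}

\begin{proof}
Choose a subsequence along which $p^n$ converges weakly, and so does $V^n(x)$ for all $x\in\bigcup\T_j$. For fixed $k$, (\ref{ric}) bounds $(r^n)^\Delta$ in $L^2_{\rm loc}$, so the functions $r^n(\cdot,k)$ are equicontinuous. Proposition \ref{weyl}(c) gives the stated convergence of the potentials.

Each gap of $\T$ is a step of the $n$th time scale for large $n$. So $p\in L^2(\T)$, $p^n\to p$ on each gap, and property (1) passes to the limit. Off the gaps $|\mu_np^n|\le2^{-n/2}\|p^n\|$. Hence $\mu_np^n\to\mu p$ pointwise and boundedly. We can therefore pass to the limit in the integrated form of (\ref{ric}) and in $\int_J(\mu_np^n)^2p^n$.
\end{proof}

Write $e(p)=4(p^2-\mu^2p^3/3)$. For a chain on $\T_n$, integrating (\ref{e0}) and (\ref{F}) over $s>0$ gives
\begin{align}
\|V(x_1)\|_+^2-\|V(x_2)\|_+^2&=\int_{x_1}^{x_2}e(p)\,\Delta x,\label{bal1}\\
\|r[V(x_1)]\|_+^2-\|r[V(x_2)]\|_+^2&=\int_{x_1}^{x_2}F\,\Delta x.\label{bal2}
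\end{align}
Here $r[V]$ is the function of $s$ from Proposition \ref{weyl}, and $F$ is taken at $s=0$.

\begin{prop}\label{direct}
Every $V\in K(M,c)$ is the value $V(0)$ of a chain on $\T$. Its field is admissible, and
\begin{equation}\label{up}
\|p\|_+\le C(M,c,h)\|V\|_+,\qquad \int_0^\infty e(p)\,\Delta x\le\|V\|_+^2 .
\end{equation}
The same bounds hold on the negative half-lines.
\end{prop}

\begin{proof}
On $\T_n$ define the potentials by iterating the maps $B_\mu^{\pm1}$. We first bound the resulting field uniformly in $n$.

Fix $k\in(c,1/h)$. The quantities $r$, $\mu p$, $a$ and $b$ are bounded, and $e^\theta>0$ by Proposition \ref{weyl}(b). By (\ref{ab}), $\theta$ is real and bounded. Put $y=|a|+|b|$. Then (\ref{ab}) and (\ref{F}) give $F\ge y^2/C$, and (\ref{bal2}) gives $\|y\|_+\le C\|V\|_+$.

Next, $r^\Delta=-2p+O(y)$ and $r^2+rr^\sigma+(r^\sigma)^2=\mu^2p^2+O(y)$. Multiplying these relations we get
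\[
e(p)=4p^2+\tfrac23(r^3)^\Delta+O(y|p|+y^2).
\]
With (\ref{bal1}) and Proposition \ref{weyl}(a) this yields
\[
\int_0^xp^2\,\Delta x\le C\|V\|_+^2+|r(x,k)|^3 .
\]
So $p$ and $r=a+\mu p$ are square integrable on $[0,\infty)$. Letting $x\to\infty$ along a sequence on which $r\to0$, we get $\|p\|_+\le C\|V\|_+$. Reflection treats $x<0$.

Proposition \ref{comp} now gives a chain on $\T$. The bounds (\ref{up}) follow by weak lower semicontinuity, applied first on bounded intervals.

It remains to prove admissibility. For either of the functions $m=m(x,\pm k)$, (\ref{ric}) shows that the integrand of $Q_k$ equals
\begin{equation}\label{pic}
\frac{(d\varphi^\Delta-\zeta\varphi)^2}{g+\mu m}+(m\varphi^2)^\Delta,\qquad \zeta=m-\mu p+\frac{\mu k^2}{1+d}.
\end{equation}
By Proposition \ref{weyl}, $0<g+\mu m\le C$. The two functions $\zeta$ are bounded and differ by at least $1/C$. Hence $Q_k(\varphi)$ controls $\|\varphi\|^2$, and then also $\|\varphi^\Delta\|^2$.
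\end{proof}

\begin{prop}\label{inverse}
Let $p\in L^2(\T)$, and let $Q_c$ be coercive with $0<c<1/h$. Then $p$ is the field of a chain in some $K(M,c)$, and $\|V(0)\|_+^2\le\int_0^\infty e(p)\Delta x$. The same bound holds on the negative half-lines.
\end{prop}

\begin{proof}
\emph{Discretization.} Let $p^n$ be the average of $p1_{[-n,n]}$ over each step of $\T_n$. Then $p^n\to p$ in $L^2(\R)$.

Interpolate $\varphi\in H^1(\T_n)$ linearly, and compare the forms $Q_c$ of $(\T_n,p^n)$ and $(\T,p)$. The cutoff contributes at most $C\|p\|_{L^2(|x|>n)}\|\varphi\|_{H^1}^2$. Apart from it, the forms agree on the steps that are gaps of $\T$. On any other step $J$ both values of $d$ are $1+O(4^{-n})$, the two values of $\varphi^2+(\varphi^\sigma)^2$ differ by at most $4\int_J|\varphi\varphi'|$, and $\int_J|p|\le2^{-n/2}\|p\|$. So the difference of the forms is $o(1)\|\varphi\|^2_{H^1}$, and the discrete form is coercive for large $n$.

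\emph{Values at $s=0$.} We work on $\T_n$ and drop the index. With $f=\kappa-\mu p$, one step contributes $f\varphi^2-2\kappa d\varphi\varphi^\sigma+f(\varphi^\sigma)^2$ to $Q_c$. Let $-m_+(x)$ and $m_-(x)$ be the minima, under the condition $\varphi(x)=1$, of the parts of $Q_c$ to the right and to the left of $x$. By coercivity they exist and $m_->m_+$. Minimizing over $\varphi(\sigma(x))$ gives
\begin{equation}\label{init}
f-m_+^\sigma>0,\qquad (f+m_+)(f-m_+^\sigma)=\kappa^2-c^2 .
\end{equation}
To the right of the support of $p$ we have $m_+=-c$, by (\ref{pic}) with $m=-c$.

\emph{Potentials for $s\ge0$.} We construct $V(x)\in L^2(0,\infty)$, together with a solution $m\in-c+H^1(0,\infty)$ of (\ref{rics}) at $k=c$ such that $m|_{s=0}=m_+(x)$. For large $x$ take $V=0$ and $m=-c$. Given $V^\sigma$ and $m^\sigma$, solve
\[
w'=\kappa^2-c^2-2m^\sigma w-w^2,\qquad w(0)=f(x)-m_+^\sigma(x)>0 .
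\]
The solution stays bounded and bounded away from $0$, because $\kappa>c$. As $s\to\infty$ the right side approaches $(\kappa+c-w)(\kappa-c+w)$, so $w\to\kappa+c$.

The function $f(s)=m^\sigma+w$ tends to $\kappa$ and satisfies $f'+(f+\kappa)(f-\kappa)=-V^\sigma$. Hence $f-\kappa\in H^1(0,\infty)$. Put
\[
V=\kappa^2+f'-f^2,\qquad m=-f+(\kappa^2-c^2)/w .
\]
By (\ref{init}) and the reflection of Proposition \ref{darb}, these have the required properties.

\emph{Gluing.} The reflected construction defines $V(x)$ for $s\le0$, starting from the left. The two functions $f$ agree at $s=0$. So $q=\kappa(\kappa-f)$ lies in $H^1(\R)$, satisfies (\ref{gard}), and has $q(0)=p(x)$. Also
\[
\int_\R\big(\chi'^2+(c^2-V)\chi^2\big)=\int_\R(\chi'-m\chi)^2+(m_--m_+)\chi(0)^2\ge0 .
\]
Thus $\partial^2+V(x)\le c^2$, and $q=\Gamma_\mu V(x)$ by Proposition \ref{weyl}(a).

We have obtained a chain on $\T_n$ with field $p^n$. By (\ref{bal1}),
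\[
\|V^n(0)\|_+^2=\int_0^\infty e(p^n)\longrightarrow\int_0^\infty e(p),
\]
and similarly on the left. Proposition \ref{comp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\Phi(V)$ be the field of the chain with $V(0)=V$. By Propositions \ref{uniq}, \ref{direct} and \ref{inverse}, $\Phi$ is a bijection of $X$ onto $X_\T$. The two opposite inequalities for $\int e(p)$ concern the same chain, and any point of $\T$ can replace $0$. Hence
\begin{equation}\label{planch}
\|V(x)\|_+^2=\int_x^\infty e(p)\,\Delta y,\qquad \|V(x)\|_-^2=\int_{-\infty}^xe(p)\,\Delta y .
\end{equation}
This proves the identity in (i), and shows that $\|V(x)\|$ is constant.

Let $p^n\to p$ in $X_\T$. The same $c$ serves for all large $n$. By Propositions \ref{comp} and \ref{uniq}, $V^n(0)\rightharpoonup V(0)$. The norms converge by (\ref{planch}), so the convergence is strong.

Conversely let $V^n\to V$ in $X$. The same two propositions give $p^n\rightharpoonup p$ and $V^n(x)\rightharpoonup V(x)$. The latter convergence is strong because the norms converge. By (\ref{planch}) and the last statement of Proposition \ref{comp}, $p^n\to p$ in $L^2_{\rm loc}$. By (\ref{up}) with base point $x$,
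\[
\limsup_n\|p^n\|_{L^2[x,\infty)}\le C\|V(x)\|_+ ,
\]
which tends to $0$ as $x\to\infty$. The other tail is treated by reflection. So $p^n\to p$ in $L^2$.
\end{proof}

The same argument applies to the chains on $\T_n$ with $V^n(0)=V$. It shows that
\begin{equation}\label{strong}
V^n(x_n)\to V(x)\quad\text{strongly in $L^2(\R)$ whenever } x_n\to x .
\end{equation}

\section*{6. Conservation Laws and Smoothness}

Call $\hat P\in{\cal P}$ the \emph{flux} of a differential polynomial $P$ in $V$ if $\hat P'=P^\Delta$ and $\hat P$ vanishes at $q=0$. A flux is unique, and the flux of a total derivative $S'$ is $S^\Delta$.

Apply Proposition \ref{darb} to the formal series. The coefficients of $\theta/\mu$ and $F$ are Laurent polynomials in $\mu$ and vanish at $q=0$. Their $s$-derivatives lie in $\cal P$ by (\ref{ab}) and (\ref{F}), so no negative power of $\mu$ occurs. Thus the coefficients of $F$ are the fluxes of the coefficients of $r^2$. The series $\beta=(1-e^{-\theta})/\mu$ also has coefficients in $\cal P$, and
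\begin{equation}\label{beta}
(1+\mu k)\beta=b,\qquad F=\sum_{j\ge2}\mu^{j-2}\beta^j\Big(1-\mu k+\frac{2\mu k}j\Big).
\end{equation}

The coefficients of the odd powers of $k$ in $r^2$ are total derivatives, since
\[
r(k)^2-r(-k)^2=2k\,(G^{-1}+\log G)' .
\]
Up to a total derivative, the coefficient of $k^{-2j-2}$ is the classical KdV density
\[
P_j=(-1)^j4^{-j-1}(V^{(j)})^2+\cdots .
\]
Each omitted monomial has some degree $i\ge3$ and carries $2j+4-2i$ derivatives in all, with no factor of order above $j-1$. Put $I_j(V)=\int_\R P_j\,ds$. By the Gagliardo--Nirenberg inequality, bounds on $I_0,\dots,I_j$ give a bound in $H^j$.

The flux $\hat P_j$ is $(-4)^{-j}(q^{(j)})^2$ plus terms of degree at least three in $q,\dots,q^{(j)}$. For a smooth field the first two are
\[
\hat P_0=p^2-\tfrac13\mu^2p^3,\qquad
\hat P_1=-\tfrac14(1-\mu^2p)p_1^2+p^3-\tfrac34\mu^2p^4+\tfrac3{20}\mu^4p^5 .
\]
The next two propositions prove Theorem \ref{main}(ii).

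\begin{prop}\label{sm1}
If $V\in X\cap H^\infty$, then $p=\Phi(V)$ is smooth and
\begin{equation}\label{trace}
I_j(V)=\int_\T\hat P_j(\mu,p_0,\dots,p_j)\,\Delta x,\qquad j=0,1,2,\dots
\end{equation}
Each $p_j\in L^2(\T)$ depends continuously on $V\in X\cap H^\infty$.
\end{prop}

\begin{proof}
The map $B_\mu$ preserves $I_j$, because $P_j$ has a flux. So the chains on $\T_n$ are bounded in every $H^N$, and (\ref{strong}) holds in every $H^N$.

Put $q(x)=\Gamma_{\mu(x)}V(x)$. Let $p_j(x)$ and $V_j(x)$ be the $j$th derivatives of $q(x)$ and $V(x)$ at $s=0$. By (\ref{gard}) and (\ref{qb}), $\Gamma_\mu V=V/2+O(\mu)$ in every $H^N$. Hence the corresponding functions on $\T_n$ converge to $p_j$ and $V_j$, pointwise and boundedly. In the limit we get $p_0=p$, the relations (\ref{jets}), and
\begin{equation}\label{balj}
\int_0^\infty P_j[V(x_1)]\,ds-\int_0^\infty P_j[V(x_2)]\,ds=\int_{x_1}^{x_2}\hat P_j\,\Delta x .
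\end{equation}

It remains to prove square integrability. By (\ref{planch}), (\ref{qb}) and interpolation, $V(x)$ and $q(x)$ tend to $0$ in every $H^N(0,\infty)$ as $x\to\infty$. So all $p_i(x)\to0$, and the higher terms of $\hat P_j$ are $o(1)\sum_{i\le j}p_i^2$. For large $x_1$, (\ref{balj}) therefore gives
\begin{equation}\label{tail}
\int_{x_1}^\infty p_j^2\,\Delta x\le C\int_0^\infty\big|P_j[V(x_1)]\big|\,ds+C\sum_{i<j}\int_{x_1}^\infty p_i^2\,\Delta x .
\end{equation}
By induction and reflection $p_j\in L^2(\T)$. Then $V_j\in H^1(\T)$ by (\ref{jets}). Letting $x_1\to-\infty$ and $x_2\to\infty$ in (\ref{balj}) gives (\ref{trace}).

Along a sequence converging in $X\cap H^\infty$, the potentials $V(x)$ converge in every $H^N$. So the $p_j$ converge pointwise and boundedly. Their tails are uniformly small by part (i), (\ref{planch}) and (\ref{tail}). This proves the continuity.
\end{proof}

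\begin{prop}\label{sm2}
If $p=\Phi(V)$ is smooth, then $V\in H^\infty$.
\end{prop}

\begin{proof}
We compute $\|r[V]\|^2$ for large real $k$, first on $\T$ and then on $\R$.

\emph{On $\T$.} Write $F$ in the form (\ref{beta}). By (\ref{strong}), the identity (\ref{bal2}) passes to $\T$, and so does the constancy of $\|r[V(x)]\|$. As $x_2\to\infty$, $\|r[V(x_2)]\|_+\to0$ by (\ref{planch}). Multiplying (\ref{rics}) by $r$ and integrating over $s<0$ gives
\[
\|r[V(x_1)]\|_-\le C\big(|r(x_1,k)|+\|V(x_1)\|_-\big).
\]
Proposition \ref{stab} with $\tilde r=0$ shows that $r,r^\sigma\in L^2(\T)$. So the right side tends to $0$ along a sequence $x_1\to-\infty$, and $F\in L^1(\T)$. Therefore
\[
\|r[V]\|^2=\int_\T F\,\Delta x .
\]

By Corollary \ref{asy} and the first equation in (\ref{beta}), $\beta$ is asymptotic to its formal series in $L^2\cap L^\infty$. By the second equation, $F$ is asymptotic to its formal series in $L^1$. The odd coefficients have the form $S^\Delta$ and integrate to zero.

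From here on let $\mu=1/k$ be a small parameter and $q=\Gamma_\mu V$. We have shown that $\|q\|^2=k^2\|r[V]\|^2$ has a full asymptotic expansion in powers of $\mu^2$.

\emph{On $\R$.} Suppose that $V\in H^n$, which is true for $n=0$. From $q=(2-\mu\partial)^{-1}(V+\mu^2q^2)$ we see that $q\to V/2$ and $\mu q'\to0$ in $H^n$ as $\mu\to0$.

For an arbitrary $q\in H^{n+1}$ consider the polynomial in $\mu$
\[
E(q,\mu)=\|q\|^2-\sum_{j=0}^n\mu^{2j}I_j(2q-\mu^2q^2-\mu q') .
\]
For a fixed $q\in C_c^\infty$ it is $O(\mu^{2n+2})$. Indeed, for potentials bounded in $H^\infty$ the formal series for $r$ is asymptotic in $L^2(\R)$, as one sees by inserting its partial sums in (\ref{rics}). By density, $E$ is divisible by $\mu^{2n+2}$ for all $q\in H^{n+1}$.

The quadratic part of $E$ telescopes to $(-\mu^2/4)^{n+1}N^2$, where $N=\|q^{(n+1)}\|$. Among the higher terms, only $\int q^{(n+1)}(q^2)^{(n)}$ contains $q^{(n+1)}$. Every other monomial contains $q^{(n)}$ at most four times. Our $q$ is bounded in $H^n$, and $\|q^{(n)}\|_\infty^2\le CN$. Hence
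\[
\|q\|^2-\sum_{j=0}^n\mu^{2j}I_j(V)=(-\mu^2/4)^{n+1}\big(N^2+O(1+N^{3/2})\big).
\]
Since $\mu N\to0$, the right side is $o(\mu^{2n})$. The left side has an expansion in powers of $\mu^2$, so it is $O(\mu^{2n+2})$. Thus $N$ stays bounded, and $V\in H^{n+1}$. The proposition follows by induction.
\end{proof}

\section*{7. The Cauchy Problem}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
\emph{Existence.} Put $R=R_{l+1}$ and $V(t)=S_l(t)\Phi^{-1}(p^0)$. By Proposition \ref{sm2} and (B), this is a smooth curve in $H^\infty$ that stays in one set $K(M,c)$.

Fix $0<\mu\le h$ and let $q(t)=\Gamma_\mu V(t)$. The linearization of the map $q\mapsto V$ in (\ref{gard}) is $2g-\mu\partial$, where $g=1-\mu^2q$ tends to $1$ as $s\to\pm\infty$. This operator is invertible from $H^{N+1}$ to $H^N$. So $q$ is differentiable in $t$, and $(2g-\mu\partial)q_t=2R'$. By (\ref{gR}) we also have $(2g-\mu\partial)R^\Delta=2R'$. Hence
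\[
q_t=R^\Delta,\qquad (B_\mu V)_t=2R'+2\mu(R^\Delta)'=2R[B_\mu V]' .
\]

By iteration and reflection, every potential of the chain on $\T_n$ solves the classical equation, and the field solves (\ref{hier}) pointwise. Pass to the limit as in Proposition \ref{sm1}. For $p(t)=\Phi(V(t))$ and $x_1,x_2\in\bigcup\T_n$ we obtain
\[
\int_{x_1}^{x_2}\big(p(t)-p^0\big)\Delta x=\int_0^t\big(R(x_2,\tau)-R(x_1,\tau)\big)d\tau .
\]
By Proposition \ref{sm1}, all $p_j$, and hence $R^\Delta$, are continuous in $t$ with values in $L^2(\T)$. So $p(t)$ is a smooth solution. Commutativity and the conservation laws follow from (B) and (\ref{trace}).

\emph{Uniqueness.} Let $\tilde p$ be the solution just found, and let $p$ be any smooth solution. The set of times at which they agree is closed. So it suffices to show that agreement at $t=0$ implies agreement nearby. On a small compact time interval $p(t)$ is admissible, and its chains lie in one set $K(M,c)$. Denote their Weyl functions by $m(x,k,t)$.

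Solve $Z_t=W_lZ$ with $Z(x,0,z)=I$. The matrix $Z$ is absolutely continuous in $x$, entire of finite order in $z$, and has determinant $1$. By the zero curvature equation, $Z^\Delta+Z^\sigma U(0)-U(t)Z$ solves $Y_t=W_l^\sigma Y$ with $Y(0)=0$. So it vanishes, and $Z$ maps solutions of (\ref{sys}) at time $0$ to solutions at time $t$.

Take a large real $k$ different from all the numbers $1/\mu(x)$. Let $\Psi$ be a solution at time $0$ with slope $m(x,k,0)$. As $x\to\infty$ this slope tends to $-k$ by (\ref{planch}), and
\[
W_l\to z^l\begin{pmatrix}0&1\\z&0\end{pmatrix}
\]
uniformly in $t$. The limit has the eigenvector $(1,-k)^T$, so the slope of $Z\Psi$ also tends to $-k$. By Proposition \ref{stab} this slope equals $m(x,k,t)$ for large $x$. Solving (\ref{sys}) to the left, we get the same equality at $x=0$. Thus, at $x=0$,
\[
Z(t)\binom1{m(k,0)}=\exp\Big(\int_0^t\big((W_l)_{11}+(W_l)_{12}\,m\big)d\tau\Big)\binom1{m(k,t)} .
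\]
The argument at $-\infty$ gives this for large negative $k$. By analyticity it holds for $|\re k|>k_0$.

By Corollary \ref{asy} and the eigenvector relation for $\cal W$, the integrand is $-k^{2l+1}+O(1/k)$ along every ray, uniformly in $\tau$. All of this holds for $\tilde p$ as well. Therefore $\Pi=\tilde Z(t)Z(t)^{-1}$ satisfies the hypotheses of Proposition \ref{liou}. So $\Phi^{-1}(p(t))=\Phi^{-1}(\tilde p(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The flow $S_l(t)$ preserves the $L^2$ norm on $H^\infty$. By weak lower semicontinuity, its extension (C) does not increase the $L^2$ norm. Being a group, it preserves this norm, and so it is jointly continuous on $L^2(\R)$. It leaves $X$ invariant, since the top of the spectrum is continuous on $L^2$ and is conserved for smooth data. Now conjugate by $\Phi$, and use that $X\cap H^\infty$ is dense in $X$.
\end{proof}

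\begin{ex}[Solitons and blow-up]
Let $k>0$ with $\mu k\ne1$ on $\T$. Let $E\ne0$ solve
\[
E^\Delta=k(E+E^\sigma),\qquad E'=2kE,\qquad E_t=2k^{2l+1}E .
\]
Then $w=2kE/(1+E)$ satisfies $(w+w^\sigma)'=2w^\Delta-\mu^2(w^\Delta)^2$. The function $V=2w'$ is the classical one-soliton potential, for which $R_{l+1}=k^{2l}V/2$. Hence
\[
p=w^\Delta\big|_{s=0}=\frac{2k^2(E+E^\sigma)}{(1+E)(1+E^\sigma)}\bigg|_{s=0}
\]
solves (\ref{hier}) as long as $E\ne-1$ on $\T$.

If $k<1/h$ we may take $E>0$, and $p$ is a global soliton on $\T$. If $\T=h\Z$ and $k>1/h$, then $E$ alternates in sign. For a generic normalization of $E$, the initial field is smooth and decays exponentially. However, $E$ reaches $-1$ at some lattice point in finite time, and $p$ blows up there. So admissibility cannot be dropped from Theorem \ref{main}(iii), for any $l$.
\end{ex}

\section*{8. Conclusion}

On its admissible set, the $\Delta$-KdV hierarchy is the classical KdV hierarchy written in other coordinates. This holds on every two-sided time scale of bounded graininess, regular or not. It gives global existence, uniqueness, continuous dependence and convergent conservation laws. It also shows that two time scales with the same value of $\sup\mu$ carry topologically conjugate hierarchies. For instance, this applies to $\Z$ and to $\R$ with one open unit interval removed.

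We have treated the second order Lax operator with $v=\mu u$. Operators of higher order are not covered, since our estimates use self-adjointness. The identities of Section 3 do not need bounded graininess, but Theorem \ref{main} does, and it makes no claim about the $q$-numbers.

\end{document}
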